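\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Bridge surfaces that must nearly double to become isotopic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a bridge sphere with $n\geq 3$ bridges and distance $d$ can be flipped after $n-1$ perturbations, and that at least $\min\{n-1,\lfloor d/2\rfloor-1\}$ are needed. For bridge surfaces of any genus we determine which combinations of stabilizations and perturbations allow a flip, provided their total number is less than $\lfloor d/2\rfloor-3$. We also show that the bridge number may have to nearly double when the two sides of a bridge sphere are not distinguished: for all $p,q\geq 3$ there is a knot with bridge spheres of $p$ and $q$ bridges whose common perturbations all have at least $p+q-4$ bridges.
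\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Birman \cite{Bi}, two bridge spheres for a knot in $S^3$ become isotopic once both have been perturbed often enough. The least bridge number of a common perturbation is their \emph{stable bridge number}. Following work on Heegaard splittings \cite{HTT,J1,J2}, Johnson and Tomova \cite{JT} proved two lower bounds for the complexity of common stabilizations and perturbations. The first shows that the complexity may have to double, but it depends on labelling the two sides of the surface. The second does not use labels, and gives a factor of $3/2$. In this paper we sharpen the first bound and show that the factor $2$ survives when the labels are forgotten.

Let $L$ be a nonempty link in a closed, orientable, irreducible $3$-manifold $M$. Let $(\Sigma,H^-,H^+)$ be a bridge splitting of $(M,L)$ with genus $g$, with $2n$ punctures and with distance $d$. Put
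\[
h=g+n-1,
\]
so that the punctured surface has Euler characteristic $-2h$. We say that $\Sigma$ \emph{flips after $a$ stabilizations and $b$ perturbations} if this many moves, applied to $(\Sigma,H^-,H^+)$ and to $(\Sigma,H^+,H^-)$, can produce splittings that are isotopic respecting the order of the sides. Nothing is lost by taking $M$ closed, since a component of $\partial M$ could never change sides.

For prime $L$ and $h\geq 2$, the proof of the flipping theorem of \cite{JT} gives
\[
a+b\geq \min\{h,\ d/2-h-1\}.
\]
This carries no information until $d>2h+2$. We remove the dependence on $h$ from the second term and the assumption that $L$ is prime, and we find exactly which pairs $(a,b)$ occur.

\begin{thm}\label{thm:flip}
Suppose $h\geq 2$. If $a\geq g$ and $a+b\geq h$, then $\Sigma$ flips after $a$ stabilizations and $b$ perturbations. The converse holds whenever $d\geq 2(a+b)+8$. If $g=a=0$, the converse holds whenever $d\geq 2b+4$.
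\end{thm}

\begin{cor}\label{cor:flip}
Let $\Sigma$ be a bridge sphere of distance $d$ with $n\geq 3$ bridges for a link in $S^3$. The number of perturbations needed to flip $\Sigma$ is at most $n-1$ and at least $\min\{n-1,\lfloor d/2\rfloor-1\}$. In particular it is exactly $n-1$ if $d\geq 2n$.
\end{cor}

In \cite{JT} this number is stated to be $n$ when $d\geq 4n$. That statement needs to be corrected by one: the Euler characteristic estimate proved there gives $n-1$, and Lemma \ref{lem:tube} shows that $n-1$ perturbations always suffice. The term $\lfloor d/2\rfloor-1$ cannot be increased by more than one for any even $d$:

\begin{thm}\label{thm:sharp}
For all $n\geq 3$ and $k\geq 1$ there is a knot in $S^3$ with an $n$-bridge sphere of distance $2k$ that flips after $k$ perturbations.
\end{thm}

We then turn to bridge spheres whose sides are not labelled. Flipping gives no obstruction here, but the bridge number can still be forced to double, up to an additive constant.

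\begin{thm}\label{thm:stable}
For all $p,q\geq 3$ there is a knot in $S^3$ with bridge spheres $\Sigma_1$ and $\Sigma_2$, of $p$ and $q$ bridges respectively, such that every bridge sphere isotopic to a perturbation of both has at least $p+q-4$ bridges.
\end{thm}

For $p=2n$ and $q=2n-1$ the bound is $4n-5$. The examples of \cite{JT} give $3n-4$ (the arXiv version states $3n-1$). Our knots are explicit and the proof makes no use of distance.

We do not determine the best additive constants in Theorems \ref{thm:flip} and \ref{thm:stable}. We also leave open whether the stable bridge number of two bridge spheres can exceed $p+q$.

Section \ref{sec:prel} contains definitions. In Section \ref{sec:product} we show that a surface separating the ends of $\Sigma\times I$ can travel through the curve complex only by spending Euler characteristic in excess of that of $\Sigma$. In Section \ref{sec:span} we apply this at the first moment when a moving sweep-out ceases to span a fixed one. The idea of examining this moment is due to Johnson \cite{J3}, and was carried over to bridge surfaces by Iguchi and Koda \cite{IK}. In both papers the moving surface is isotopic to $\Sigma$, so there is no excess. We prove Theorems \ref{thm:flip} and \ref{thm:sharp} in Section \ref{sec:flip}. Theorem \ref{thm:stable} is proved in Section \ref{sec:stable}, which does not depend on Sections \ref{sec:product}--\ref{sec:flip}.

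\section{Preliminaries}\label{sec:prel}

\subsection{Bridge splittings}
Surfaces are orientable and transverse to $L$, and they stay transverse during isotopies. Their intersections with $L$ are \emph{punctures}, and $\chi$ is always computed with the punctures removed. A \emph{bridge surface} $\Sigma$ divides $M$ into handlebodies $H^-$ and $H^+$, each meeting $L$ in a trivial tangle. A disk of parallelism between an arc of such a tangle and $\Sigma$ is a \emph{bridge disk}, and its intersection with $\Sigma$ is a \emph{shadow}.

A \emph{stabilization} adds a small unknotted handle to $\Sigma$. A \emph{perturbation} pushes a small finger of $\Sigma$ across $L$ next to a puncture. Both are well defined up to isotopy, the second once a component of $L$ is chosen. A stabilization is recognized by two compressing disks on opposite sides that meet in one point, and a perturbation by two bridge disks on opposite sides that meet in one puncture. We call these \emph{cancelling pairs}; see \cite{ST}.

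\subsection{Distance}
Until Section \ref{sec:stable} we assume $h\geq 2$. A disk in $\Sigma$ is \emph{small} if it has at most one puncture, and a simple closed curve is \emph{essential} if it bounds no small disk. The curve complex has a vertex for each isotopy class of essential curves and an edge for each disjoint pair. Let $\D^\pm$ be the set of essential curves that bound disks in $H^\pm-L$. The \emph{distance} $d$ is the distance from $\D^-$ to $\D^+$.

Let $\D_c^\pm$ be the set of essential curves that bound disks in $H^\pm$ meeting $L$ at most once, and let $d_c$ be the distance from $\D_c^-$ to $\D_c^+$. For bridge spheres, Jang \cite[Proposition 1.2]{Ja} proved that $d=d_c$ if $d_c\geq 1$, and that $d\leq 1$ if $d_c=0$.

Write $\ell(\gamma)$ and $\ell_c(\gamma)$ for the distances from an essential curve $\gamma$ to $\D^-$ and to $\D_c^-$. If $\gamma$ is null-homotopic in $H^--L$, then $\gamma\in\D^-$ by Dehn's lemma. If $\gamma$ is homotopic there to a meridian of $L$, then $\gamma\in \D_c^-$ by the extension of Dehn's lemma to annuli \cite{SW}.

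\subsection{Complexity}
For a closed connected surface $G$, let $h(G)$ be $-\chi(G)/2$ if $G$ has punctures and the genus of $G$ if it has none. Thus $h(\Sigma)=h$, and a stabilization or perturbation increases this number by one.

\begin{lemma}\label{lem:surgery}
Let $F\subset M$ be a closed connected surface. Cut $F$ along disjoint curves, each of which is null-homotopic in $M-L$ or homotopic to a meridian of $L$. Cap the resulting boundary curves with disks or once-punctured disks accordingly. For any collection $G_1,\dots,G_m$ of components of the result,
\[
\textstyle\sum h(G_i)\leq h(F)\quad\text{and}\quad \sum\operatorname{genus}(G_i)\leq\operatorname{genus}(F).
\]
\end{lemma}

\begin{proof}
No cut increases the total genus. We check that none increases the total of $h$. A cut capped with unpunctured disks lowers it by one if the curve is non-separating or has punctures on both sides, and preserves it otherwise. A cut capped with punctured disks preserves $\chi$. So it preserves the total if the component was already punctured, and lowers it by one if not.

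It remains to see that the omitted components have $h\geq 0$. The only surface with $h<0$ is the once-punctured sphere. Such a component would give a map $S^2\to M$ with odd intersection number with $L$, whereas $\pi_2(M)=0$.
\end{proof}

\subsection{Sweep-outs and spanning}
Each side of a bridge surface has a \emph{spine}, a graph with one endpoint on each arc of the tangle. The complement of the two spines is the product of the surface with an open interval, and $L$ is vertical in it. This product structure is a \emph{sweep-out}. For $\Sigma$ we will fix a compact part $\Sigma\times[-1,1]$ of a sweep-out. We write $\Sigma_t=\Sigma\times\{t\}$ and identify each of these \emph{levels} with $\Sigma$.

Let $F$ be a surface dividing $M$ into closed sides $A$ (above) and $B$ (below). As in \cite{J1,JT}, a level $\Sigma_t$ is \emph{mostly below} $F$ if $\Sigma_t\cap A$ lies in the interior of a finite union of disjoint small disks. It is \emph{mostly above} $F$ if the same is true of $\Sigma_t\cap B$. These conditions are open and mutually exclusive. If $F\cap\Sigma_t$ is transverse and misses $L$, then one of them holds exactly when $F\cap \Sigma_t$ contains no essential curve of $\Sigma_t$.

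We say that $F$ \emph{spans positively} if there are $t<t'$ with $\Sigma_t$ mostly below $F$ and $\Sigma_{t'}$ mostly above $F$. It \emph{spans negatively} if there are such levels with $t>t'$.

\section{Surfaces in a product and bounds on distance}\label{sec:product}

Let $F$ be a closed connected separating surface. An \emph{event} is a point of $F\cap(\Sigma\times[-1,1])$ that is a puncture or a tangency with a level. It is \emph{nondegenerate} if it is a Morse tangency away from $L$, or a puncture at which $F$ is transverse to the level. In this section we assume that the events are nondegenerate and lie at distinct heights in $(-1,1)$, and that every essential curve of $F\cap\Sigma_{\pm1}$ belongs to $\D^\pm$. The word essential always refers to the level, not to $F$.

Choose finitely many levels containing no events, including $\Sigma_{\pm1}$, with at most one event between consecutive ones. Surger $F$ along the small disks bounded by its inessential curves in these levels, innermost first. Discard what lies outside the product, and cap the curves left in $\Sigma_{\pm 1}$ with disks, which we call \emph{end disks}. Finally discard the components that miss all the chosen levels; these are spheres with at most three punctures. We call what remains the \emph{reduction} of $F$, and its curves in the chosen levels \emph{level curves}. Level curves are essential, and Lemma \ref{lem:surgery} applies to the components of the reduction.

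Between two consecutive chosen levels, $F$ consists, up to a level-preserving isotopy, of vertical annuli and at most one other component. That component is a copy of a regular neighborhood in $\Sigma$ of the component of the level set through the event, which is a disk, a pair of pants or a once-punctured annulus. If it has an essential boundary curve, the surgeries fill its inessential boundary curves with small disks. So the level curves cut the reduction into the following \emph{pieces}:
\begin{itemize}
\item end disks;
\item annuli, whose two boundary curves are isotopic in $\Sigma$;
\item \emph{pants}, that is, copies of planar subsurfaces $Z\subset\Sigma$ with essential boundary and $\chi(Z)=-1$, possibly with punctures.
\end{itemize}
The level curves in the two levels adjacent to a pants $Z$ miss the interior of $Z$.

\begin{lemma}\label{lem:chain}
\begin{enumerate}
\item If one chosen level is mostly below $F$ and another is mostly above $F$, then some component $G$ of the reduction lies between them and separates them. It has genus at least $g$, and $h(G)\geq h$.
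\item Suppose every chosen level in some interval contains a level curve. Then any two components meeting these levels are joined by a chain of distinct components in which consecutive members meet a common chosen level in the interval.
\end{enumerate}
\end{lemma}

\begin{proof}
After the surgeries the two levels in (1) are disjoint from the surface and lie on opposite sides of it, so some component separates them. This component projects to the closed surface $\Sigma$ with degree $\pm1$ and meets all $2n$ vertical strands. This gives both inequalities, and shows that the component was not discarded.

For (2), it is enough that some piece meets both of any two consecutive chosen levels in the interval. If there is no vertical annulus between them, then all their level curves lie on the one remaining piece.
\end{proof}

For a component $G$ of the reduction, let $\diam G$ be the diameter of its set of level curves in the curve complex. The main estimate is the first part of the next lemma.

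\begin{lemma}\label{lem:diam}
Let $G$ be a component of the reduction with no end disks.
\begin{enumerate}
\item If $G$ separates $\Sigma_{-1}$ from $\Sigma_1$, then $\diam G\leq 2(h(G)-h)+1$.
\item In all cases $\diam G\leq 2h(G)-1$.
\item If $G$ is a sphere, then $\diam G\leq 2h(G)-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $G$ contains no pants, it is a torus with $\diam G=0$ that does not separate the ends. Otherwise list its pants $Z_1,\dots,Z_m$ in order of height, where $m=-\chi(G)$. Every level curve of $G$ is isotopic to a boundary curve of one of them. Give $\Sigma$ a complete hyperbolic metric of finite area. Realize level curves as geodesics and the $Z_i$ as open subsurfaces bounded by geodesics.

Call a set of consecutive pants a \emph{block} if any two of them are equal or disjoint in $\Sigma$.

\smallskip
\textbf{Claim:} If the list is divided into blocks $R_1,\dots,R_\rho$, then $\diam G\leq\rho$.

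\smallskip
Let $e<\rho$. Since $G$ is connected, some $Z_i$ in $R_1\cup\dots\cup R_e$ is joined to some $Z_j$ in a later block by a level curve or a union of annulus pieces. Let $c_e$ be the corresponding geodesic. It is a boundary curve of both $Z_i$ and $Z_j$, so it misses all pants in their two blocks. It also occurs in every chosen level between $Z_i$ and $Z_j$, so it misses all intermediate pants. In particular $c_e$ misses all pants in $R_e\cup R_{e+1}$.

The curves $c_e$ and $c_{e+1}$ do not cross. Indeed, if $Z_j\in R_{e+1}$ then $c_{e+1}$ misses $Z_j$, and otherwise both curves occur in a level between $R_{e+1}$ and $R_{e+2}$. Thus for $e<f$, a boundary curve from $R_e$ is joined to one from $R_f$ through $c_e,\dots,c_{f-1}$ by a path of length at most $f-e+1$. Boundary curves from a single block are at distance at most one. This proves the claim.

\smallskip
The surface $G$ separates the product. In each chosen level consider the subsurface lying on the side of $G$ that does not contain $\Sigma_{-1}$, and straighten its boundary, letting annuli collapse. As we move up, the resulting region $W$ is unchanged by annulus pieces. At each $Z_i$ it either gains or loses $Z_i$, and we call $Z_i$ positive or negative accordingly. Consecutive pants of the same sign are pairwise disjoint, so they form a block.

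In case (1) the region $W$ starts empty and ends as all of $\Sigma$. By area, there are $2h$ more positive pants than negative ones. Since $m=2h(G)$, there are $h(G)-h$ negative pants. The list therefore has at most $2(h(G)-h)+1$ maximal runs of constant sign, and (1) follows from the claim.

For (2), the claim gives $\diam G\leq m$, which suffices if $G$ is unpunctured because then $m=2h(G)-2$. If $G$ is punctured, then $m=2h(G)$, and we need only find one block with two members. There is one unless the signs alternate. In that case $W$ is empty after each $Z_{2i}$, so $Z_{2i-1}$ and $Z_{2i}$ have the same closure. For some $i$ this closure contains a puncture. A pants with a puncture is determined by its closure, since $\Sigma$ is not a once-punctured torus. So $Z_{2i-1}=Z_{2i}$, and these two form a block.

In case (3) the $m=2h(G)$ pants are the vertices of a tree, whose edges correspond to level curves. A shortest path between two edges passes through no leaf, and hence through at most $m-2$ vertices.
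\end{proof}

\begin{lemma}\label{lem:end}
Let $G$ be a component of the reduction with an end disk at $\Sigma_{-1}$ and none at $\Sigma_1$. Every level curve $c$ of $G$ satisfies $\ell(c)\leq 2h(G)+1$. If $G$ is a sphere, then $\ell_c(c)\leq\max\{2h(G)-1,0\}$.
\end{lemma}

\begin{proof}
We can map $G$ into the handlebody below $\Sigma_1$, sending the end disks to disks that miss $L$. So a level curve that bounds an unpunctured disk in $G$ lies in $\D^-$, and one that bounds a once-punctured disk in $G$ lies in $\D_c^-$.

Take a shortest chain of pieces leading from $c$ to a level curve that bounds an unpunctured disk in $G$. Consider the pants in the chain other than its last piece. None of their boundary curves bounds an unpunctured disk in $G$. So, if there are any such pants, all components of their complement have $\chi\leq 0$, and they number at most $-\chi(G)\leq 2h(G)$. Crossing a pants moves distance at most one, and the first inequality follows.

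Now let $G$ be a sphere. We show by induction that if a level curve $c$ bounds a disk $E\subset G$ containing an end disk and $j$ punctures, then $\ell_c(c)\leq\max\{j-1,0\}$. This is clear for $j\leq1$. For $j\geq 2$, consider the first pants reached from $c$ inside $E$. If one of its other level curves bounds an unpunctured subdisk of $E$, then $\ell_c(c)\leq 1$. If not, one of them bounds a subdisk containing an end disk and fewer than $j$ punctures, and induction applies.

Finally, either $c\in\D_c^-$ or both sides of $c$ in $G$ have at least two punctures. In the second case each side has at most $2h(G)$ punctures, which gives the second inequality.
\end{proof}

\section{Sweep-outs that cease to span}\label{sec:span}

Suppose that $\Sigma$ flips after $a$ stabilizations and $b$ perturbations, and put $k=a+b$. Carry a sweep-out of the stabilized and perturbed surface along the flipping isotopy. This gives surfaces $F_{r,s}$ for $(r,s)\in[0,1]\times[-1,1]$, each of genus $g+a$ and with $h(F_{r,s})=h+k$. For fixed $r$ they are the levels of a compact part of a sweep-out, and the lower side $B_{r,s}$ grows with $s$. We can arrange the following.

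\begin{enumerate}
\item[(F1)] $F_{0,0}$ spans positively and $F_{1,0}$ spans negatively.
\item[(F2)] For every $r$, the level $\Sigma_0$ is mostly above $F_{r,-1}$ and mostly below $F_{r,1}$.
\item[(F3)] For $t$ near $\pm1$, every essential curve in $F_{r,s}\cap\Sigma_t$ belongs to $\D^\pm$. The same holds for all surfaces close enough to the $F_{r,s}$.
\item[(F4)] The height $t$ restricts to a generic two-parameter family of functions on a surface with marked points.
\end{enumerate}

Property (F1) holds because stabilizations and perturbations can be made close to $\Sigma_0$. By general position the moving spines always meet $\Sigma_0$ in finite sets, so (F2) holds if the $F_{r,\pm1}$ are close enough to those spines.

Likewise we may assume that each $F_{r,s}$ meets the spines of $\Sigma$ in a finite set. If $\Sigma_{\pm1}$ are close enough to those spines, then by compactness the components of $F_{r,s}\cap\Sigma_t$ have uniformly small diameter for $t$ near $\pm1$. Each then lies on the boundary of a ball neighborhood of a small subtree of the spine, which contains at most one arc of the tangle. An essential curve there bounds a disk in this ball that misses $L$. This gives (F3). These properties are stable, and a small perturbation of the family gives (F4); see \cite{Ce}.

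We use (F4) as follows. Call a level \emph{exceptional} for a surface if it contains a degenerate event or more than one event, or if it is $\Sigma_{\pm1}$ and contains an event. Each exceptional level is a condition of codimension at least one. So no level contains more than three events, counted with multiplicity. Moreover, if a surface has two exceptional levels, then each is of one of these kinds:
\begin{itemize}
\item an interior level with exactly two events, both nondegenerate;
\item an interior level whose only event is a birth-death tangency;
\item $\Sigma_{\pm1}$ with one nondegenerate event.
\end{itemize}

\begin{lemma}\label{lem:first}
Either $a\geq g$ and $k\geq h$, or there are $(r_0,s_0)$ with $|s_0|<1$ and $t_-\leq t_+$ such that
\begin{enumerate}
\item no level is mostly above or mostly below $F_{r_0,s_0}$;
\item $\Sigma_{t_-}$ is mostly below $F_{r_0,s}$ for all $s>s_0$;
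\item $\Sigma_{t_+}$ is mostly above $F_{r_0,s}$ for all $s<s_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A level that is mostly below $F_{r,s}$ remains so when $s$ increases, and one that is mostly above remains so when $s$ decreases. Call $r$ positive if some $F_{r,s}$ spans positively, and negative if some $F_{r,s}$ spans negatively.

Suppose that some $r$ is both. Let $F_{r,s}$ span positively with levels at $t_1<t_2$, and let $F_{r,s'}$ span negatively with levels at $t_3<t_4$. We treat the case $s\leq s'$, the other being symmetric. If $t_3<t_1$, the levels at $t_3<t_1<t_2$ are alternately mostly above and mostly below $F_{r,s}$. Otherwise the levels at $t_1<t_3<t_4$ alternate for $F_{r,s'}$. After a small perturbation, Lemma \ref{lem:chain}(1) gives two components of the reduction of this surface, each with genus at least $g$ and complexity at least $h$. By Lemma \ref{lem:surgery}, $g+a\geq 2g$ and $h+k\geq 2h$.

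Otherwise the positive and negative values of $r$ form disjoint open sets containing $0$ and $1$ respectively. Let $r_0$ be the least value that is not positive. It is not negative either. Choose surfaces $F_{r_i,s_i}$ with $r_i\to r_0$ that span positively with levels at $t_i<t_i'$. Pass to a subsequence along which $s_i\to s_0$, $t_i\to t_-$ and $t_i'\to t_+$.

If $s>s_0$, the compact set $\Sigma_{t_-}\cap A_{r_0,s}$ lies in the interior of $A_{r_0,s_0}$. For large $i$ its vertical translate to height $t_i$ therefore lies in $A_{r_i,s_i}$, and hence in a union of disjoint small disks. This proves (2), and (3) is symmetric.

If a level were mostly above $F_{r_0,s_0}$, then some $F_{r_0,s}$ would span, by openness and (2) when $s_0<1$ and by (F2) when $s_0=1$. The same applies to a level mostly below. This proves (1), and then (F2) gives $|s_0|<1$.
\end{proof}

\begin{thm}\label{thm:bound}
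In the second case of Lemma \ref{lem:first} we have $d\leq 2k+7$. If moreover $g=a=0$, then $d\leq 2k+3$.
\end{thm}

\begin{proof}
Write $F=F_{r_0,s_0}$.

\medskip
\textbf{Step 1: The two limiting levels.}
No level $\Sigma_t$ is mostly above $F_{r_0,s_0-\epsilon}$ and mostly below $F_{r_0,s_0+\epsilon}$ for arbitrarily small $\epsilon$. If it were, it would be the union of small disks and one component of the region of $\Sigma_t$ between these two surfaces. That component has $\chi\geq-3$ by (F4), contradicting $\chi(\Sigma)\leq-4$. (This observation is from \cite{JT}.) In particular $t_-<t_+$.

At a nondegenerate event, $F$ is transverse to the vertical direction. The event corresponds to a piece of $\Sigma_t\cap A$ that is present when $t$ is on one side of its height and absent on the other. This piece is a $0$-, $1$- or $2$-handle, or a half-disk containing a puncture, and we call it a handle in every case. Increasing $s$ slightly removes all the handles at a level. Decreasing $s$ slightly makes them all present.

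Let $Y_0=\Sigma_{t_-}\cap A_{r_0,s_0+\epsilon}$ for a small $\epsilon>0$. It lies in a union of disjoint small disks. By Lemma \ref{lem:first}(1), no level meets the upper side of $F$ in a surface isotopic to $Y_0$. Hence $\Sigma_{t_-}$ is exceptional, and in the same way so is $\Sigma_{t_+}$. Each is therefore of one of the three kinds listed above. A birth-death tangency does not change the isotopy class of the intersection, so that kind is excluded. Two possibilities remain for $t_-$.
\begin{enumerate}
\item[(i)] $t_-=-1$, and there is one handle, present above this level.
\item[(ii)] $t_->-1$, and there are two handles, one present below this level and one above.
\end{enumerate}

Push $F$ vertically by a small amount near these events. In case (i) raise the event, so that $\Sigma_{-1}$ meets the upper side in $Y_0$. In case (ii) separate the two heights so that the levels between them meet the upper side in $Y_0$. Make the symmetric change at $t_+$ and call the result $F'$. It has a level mostly below it near $t_-$ and a level mostly above it near $t_+$. Outside the two short intervals just created, every level without events meets $F'$ in an essential curve.

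Form the reduction of $F'$, choosing one level in each of the two short intervals (namely $\Sigma_{\pm1}$ in case (i)). These two levels divide the components into lower, middle and upper ones. Let $h_-$, $h_0$ and $h_+$ be the corresponding sums of $h(G)$. By Lemma \ref{lem:surgery},
\begin{equation}\label{eq:sum}
h_-+h_0+h_+\leq h+k.
\end{equation}

\medskip
\textbf{Step 2: The middle components.}
Let $\beta$ be any essential curve of $F$ just above $t_-$ and $\gamma$ any essential curve of $F$ just below $t_+$. Lemma \ref{lem:chain}(2) joins their components by a chain $G_1,\dots,G_m$ of distinct middle components. So
\[
\textstyle d(\beta,\gamma)\leq \sum(\diam G_i+1)-1.
\]
By Lemma \ref{lem:chain}(1), some middle component $G$ separates the ends. By Lemma \ref{lem:diam}, it contributes at most $2(h(G)-h)+2$ to the sum, whether or not it is in the chain. Every other $G_i$ contributes at most $2h(G_i)$. Hence
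\begin{equation}\label{eq:mid}
d(\beta,\gamma)\leq 2(h_0-h)+1.
\end{equation}

\medskip
\textbf{Step 3: The lower components.}
We show that $\ell(\beta)\leq 2h_-+3$. In case (i), $\ell(\beta)=0$ by (F3).

In case (ii), let $E^-$ and $E^+$ be the sets of essential curves of $F$ just below and just above $t_-$. Let $Y^*=\Sigma_{t_-}\cap A_{r_0,s_0-\epsilon}$, which is $Y_0$ with both handles, and let $E^*$ be the set of essential curves in $\partial Y^*$. The level $\Sigma_{t_-}$ is not mostly below $F_{r_0,s_0-\epsilon}$, by Lemma \ref{lem:first}(1), and it is not mostly above it, by Step 1. So $E^*\neq\emptyset$. The curves of $E^-$ and $E^+$ lie in the interior of $Y^*$, so they are disjoint from those of $E^*$. Thus every $\alpha\in E^-$ is within distance two of every $\beta\in E^+$.

The level $\Sigma_{-1}$ contains an essential curve. So Lemma \ref{lem:chain}(2) gives a chain of lower components from the one containing $\alpha$ to one with an end disk, and we stop at the first such component. Lemmas \ref{lem:diam}(2) and \ref{lem:end} give $\ell(\alpha)\leq 2h_-+1$. Hence $\ell(\beta)\leq 2h_-+3$.

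By symmetry $\gamma$ is within $2h_++3$ of $\D^+$. Together with \eqref{eq:sum} and \eqref{eq:mid}, this gives $d\leq 2k+7$.

\medskip
\textbf{Step 4: Spheres.}
Suppose $g=a=0$, so that all components of the reduction are spheres. We show that $\beta$ can be chosen with $\ell_c(\beta)\leq 2h_-+1$. Only case (ii) needs an argument. Applying Lemmas \ref{lem:diam}(3) and \ref{lem:end} to the chain of Step 3 gives
\[
\ell_c(\alpha)\leq\max\{2h_--1,0\}\quad\text{for every }\alpha\in E^-.
\]
This suffices if $h_->0$. So assume $h_-=0$, in which case $E^-\subset\D_c^-$.

If a curve of $E^*$ is isotopic to a curve of $E^-$ or of $E^+$, then some curve of $E^+$ is within distance one of $E^-$, and we are done. Suppose not. Separate the two events at $t_-$ in the opposite order, so that the level between them meets the upper side in $Y^*$. In the reduction of this sphere, no curve of $E^*$ lies on a vertical annulus passing either event. So all curves of $E^*$ lie on one piece below and on one piece above. Since the reduction has genus zero, $E^*$ is a single curve $c$.

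Let $\Delta\subset\Sigma$ be the disk bounded by $c$ on the side of $Y^*$. It is obtained from a component of the closure of $Y^*-Y_0$ by adding small disks. So $\chi(\Delta)\geq-2$, and $\Delta$ has at most three punctures. It contains an essential curve $\alpha\in E^-$ that is not isotopic to $c$. Hence $\Delta$ has three punctures and $\alpha$ surrounds two of them. As $\alpha\in\D_c^-$, parity shows that $\alpha\in\D^-$. Adding the once-punctured annulus between $\alpha$ and $c$ to a disk bounded by $\alpha$ shows that $c\in\D_c^-$. So $\ell_c(\beta)\leq1$, as required.

The symmetric estimate at $t_+$, with \eqref{eq:sum} and \eqref{eq:mid}, gives $d_c\leq 2k+3$. By Jang's result, $d\leq 2k+3$.
\end{proof}

\section{The number of moves needed to flip}\label{sec:flip}

A Heegaard surface can be flipped by passing to two parallel copies joined by a tube; see \cite{HTT}. For bridge surfaces it is more efficient to run the tubes along the link.

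\begin{lemma}\label{lem:tube}
For $1\leq i\leq n$, the surface $\Sigma$ flips after $g+i-1$ stabilizations and $n-i$ perturbations.
\end{lemma}

\begin{proof}
Orient $L$ and let $x_1,\dots,x_n$ be the punctures at which it passes from $H^-$ to $H^+$. Each arc of either tangle has exactly one endpoint among them. Write $M=H^-\cup(\Sigma\times[0,1])\cup H^+$. Remove from $\Sigma\times[0,1]$ thin vertical tubes around the strands through $x_1,\dots,x_i$, and let $V$ be what remains.

Choose disjoint bridge disks $\Delta_1,\dots,\Delta_n$ in $H^-$ with $x_j\in\Delta_j$. Choose $g$ further disjoint disks that cut $H^-$ into a ball. There are $g+n-1$ arcs in $\Sigma$ that start at $x_1$, are otherwise disjoint, and have interiors missing the shadows of the $\Delta_j$, as follows. The first $g$ are loops, each crossing one of the $g$ disks once and missing the others. The remaining ones end at $x_2,\dots,x_n$ and miss the $g$ disks.

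The vertical disk in $V$ over each of these arcs belongs to a cancelling pair for $\partial V$. For a loop, its partner is the disk that the loop crosses. For the arc to $x_j$ with $j\leq i$, its partner is the frontier in $H^-$ of a neighborhood of $\Delta_j$ containing the foot of the $j$th tube. For $j>i$ the vertical disk is a bridge disk, and its partner is $\Delta_j$.

These pairs are mutually disjoint. Cancelling them removes $g+i-1$ stabilizations and $n-i$ perturbations. It reduces $H^-$ to $i$ balls, each containing one trivial arc and attached to the end of one tube. These retract along $L$, leaving the surface $\Sigma\times\{1\}$ with $V$ as its lower side.

So $\partial V$ is obtained from $\Sigma$ by the stated moves, with $V$ corresponding to $H^-$. The same argument with disks in $H^+$ obtains it from $\Sigma$ with $V$ corresponding to $H^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flip}]
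If $a\geq g$ and $a+b\geq h$, apply Lemma \ref{lem:tube} with $i=\min\{a-g+1,n\}$ and then make the remaining moves. The converse statements follow from Lemma \ref{lem:first} and Theorem \ref{thm:bound}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:flip}]
Here $g=a=0$ and $h=n-1$, so $n-1$ perturbations suffice. If $b<n-1$ perturbations suffice, then $d\leq 2b+3$, that is, $b\geq\lfloor d/2\rfloor-1$.
\end{proof}

The examples for Theorem \ref{thm:sharp} modify the standard bridge sphere of a closed braid, which is flipped by a rotation about the braid axis. We need a way to recognize perturbations.

\begin{lemma}\label{lem:stairs}
Let $\Sigma$ be a bridge sphere and write $S^3=H^-\cup(\Sigma\times[0,m+1])\cup H^+$. Let $Z_0,\dots,Z_m$ be disks in $\Sigma$ such that consecutive ones are nested and differ by a once-punctured annulus. Suppose that $Z_{i+1}\subset Z_i$ for exactly $k$ values of $i$. Then
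\[
H^+\cup\bigcup_{i=0}^m Z_i\times[i,i+1]
\]
is the upper side of a sphere obtained from $\Sigma$ by $k$ perturbations.
\end{lemma}

\begin{proof}
Let $F_j$ be the boundary of the union of $H^+$ with the layers $i\geq j$. Then $F_m$ is isotopic to $\Sigma$. If $Z_j\subset Z_{j+1}$, then $F_j$ is isotopic to $F_{j+1}$. If $Z_j\supset Z_{j+1}$, then up to isotopy $F_j$ is obtained from $F_{j+1}$ by pushing a finger along a horizontal arc $\kappa$ from the wall over $\partial Z_{j+1}$ across a vertical strand.

Sweep $\kappa$ upward. Where the disks $Z_i$ grow, keep only the subarcs outside the larger disk, since the rest have run into $F_{j+1}$. Where they shrink, extend the arcs disjointly across the horizontal annulus of $F_{j+1}$, avoiding its puncture. The rectangles swept out are glued in the pattern of a tree, so they form a disk. Its boundary consists of $\kappa$, a subarc of the strand and an arc in $F_{j+1}$, and its interior misses $F_{j+1}$ and the link. Sliding the finger across this disk brings it next to a puncture, so it is a perturbation.
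\end{proof}

To compute the distance we use subsurface projections, in the manner of Ido, Jang and Kobayashi \cite{IJK}. For a non-annular essential subsurface $W$, write $\pi_W$ for the projection to the curve complex of $W$ and $d_W$ for distance there. A curve \emph{cuts} $W$ if it cannot be isotoped off $W$. We need four facts.
\begin{enumerate}
\item[(P1)] A path of length $m$, all of whose vertices cut $W$, has projection of diameter at most $3m+3$ \cite[Section 4]{MS}.
\item[(P2)] A pseudo-Anosov map of $W$ has positive stable translation length on the curve complex of $W$ \cite{MM}.
\item[(P3)] There is a constant $C\geq 6$ with the following property. If $\partial W$ cuts $W'$, $\partial W'$ cuts $W$, and $\mu$ cuts $W$ with $d_W(\mu,\partial W')>C$, then $\mu$ cuts $W'$ and $d_{W'}(\mu,\partial W)\leq C$. This is Behrstock's inequality \cite{Be} combined with (P1).
\item[(P4)] Let $W$ be a compressible subsurface of the boundary of a handlebody, cut by every essential disk. If the disks have unbounded projection to $W$, then two disks with boundary in $W$ fill $W$ \cite[Theorem 1.1]{MS}.
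\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
In a sphere $\Sigma$ with $2n$ punctures choose disks
\[
Y_0\subset Y_1\supset Y_2\subset\dots\subset Y_{2k-1}\supset Y_{2k},
\]
where $Y_i$ has $n$ punctures for even $i$ and $n+1$ for odd $i$. Let $X_i$ be the complementary disks and $c_i=\partial Y_i$. Let $H^-$ be a product $D^2\times I$ with $n$ vertical strands, attached so that its ends are $Y_0$ and $X_0$. Attach $H^+$ in the same way using $Y_{2k}$ and $X_{2k}$. Choose the attaching maps so that the strands form a knot.

We first flip $\Sigma$. Insert $\Sigma\times[0,2k+1]$ between $H^-$ and $H^+$, and let $N=\bigcup Y_i\times[i,i+1]$. Pushing across the products $H^-$ and $H^+$ gives an isotopy from $N\cup H^+$ to $N\cup H^-$. By Lemma \ref{lem:stairs} for the disks $Y_i$, the first of these is the upper side of a $k$-fold perturbation of $\Sigma$. By the same lemma for the disks $X_i$, the second is the lower side of a $k$-fold perturbation. So $\Sigma$ flips after $k$ perturbations.

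Next we examine $\D^-$ in $Y_1$. The disk $X_1\subset X_0$ is incompressible in the exterior of the lower tangle, so every essential disk in this handlebody cuts $Y_1$. Exactly one strand of $H^-$ has both ends in $Y_1$, and it is cut off by a vertical disk with boundary $\delta\subset Y_1$. Any compressing disk with boundary in $Y_1$ must cut off this same strand, since all the others meet $X_1$. If its boundary is disjoint from $\delta$, it is therefore isotopic to $\delta$. If it met $\delta$ essentially, surgery along an outermost subdisk would give two more such disks whose boundaries cobound a pair of pants with $\delta$. This is impossible, as all three curves would be isotopic. So $\delta$ is the only curve of $\D^-$ in $Y_1$, and $\pi_{Y_1}(\D^-)$ is bounded by (P4).

In the same way $Y_{2k-1}$ contains a curve $\delta'\in\D^+$, and $\pi_{Y_{2k-1}}(\D^+)$ is bounded. The path $\delta,c_1,\dots,c_{2k-1},\delta'$ shows that $d\leq 2k$.

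For $0<i<2k$, put $W_i=Y_i$ if $i$ is odd and $W_i=X_i$ if $i$ is even. Let $\N_i$ be the set of essential curves that do not cut $W_i$, so that $c_i\in\N_i$. Put $\N_0=\D^-$ and $\N_{2k}=\D^+$. For $0<i<2k$, the curves in $\N_{i-1}$ and $\N_{i+1}$ all cut $W_i$, and these two sets have bounded projections to $W_i$. We have just seen this for $\D^\pm$. The other sets $\N_{i\pm1}$ consist of curves in $W_i$ disjoint from $c_{i\pm1}$.

Apply to $Y_{i+1},\dots,Y_{2k}$, and to the attaching map of $H^+$, a high power of a map that is pseudo-Anosov on $W_i$, is the identity elsewhere, and fixes every puncture. By (P2), this makes the distance between $\pi_{W_i}(\N_{i-1})$ and $\pi_{W_i}(\N_{i+1})$ greater than $6k+3+2C$. The map preserves $\N_i$, so it does not change the corresponding distances for other indices. Do this for every $i$. The link remains a knot of the form described above.

By (P3) and induction on $i-j$, a curve of $\N_j$ with $j<i$ cuts $W_i$ and projects within $C$ of $\pi_{W_i}(\N_{i-1})$. Symmetrically, a curve of $\N_j$ with $j>i$ cuts $W_i$ and projects within $C$ of $\pi_{W_i}(\N_{i+1})$. So the sets $\N_0,\dots,\N_{2k}$ are pairwise disjoint. A path from $\N_0$ to $\N_{2k}$ of length less than $2k$ would miss some $\N_i$, and its projection to $W_i$ would contradict (P1). Hence $d=2k$.
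\end{proof}

\section{Bridge spheres whose stable bridge number is nearly the sum}\label{sec:stable}

For links it is easy to force a common perturbation to be large, because each component keeps its own count of bridges: one sphere can put many bridges on the first component, and the other on the second. In a knot, perturbations can slide from one part to another. We will show that a torus can nevertheless force two parts of a knot to be expensive at the same moment.

Let $S^3=U_1\cup_T U_2$ be the genus one Heegaard splitting, and let $K$ be a knot meeting $T$ transversely in two points. The \emph{wrapping number} of the arc $K_i=K\cap U_i$ is the least number of points in which it meets a meridian disk of $U_i$. Suppose that it is at least $w_i$, where $w_1,w_2\geq1$. In this section a curve in $T$ is \emph{trivial} if it bounds a disk in $T$, regardless of punctures.

Counting intersections with meridian disks is the method of Schubert's theorem on satellite knots; see \cite{Sc}. We combine it with an analysis of two simultaneous saddles, of the kind introduced by Rubinstein and Scharlemann \cite{RS}.

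\begin{lemma}\label{lem:meridian}
Let $D$ be an embedded disk whose boundary is a nontrivial curve in $T$, and which lies in $U_i$ near its boundary. Suppose the interior of $D$ meets $T$ transversely, away from $K$, in trivial curves. Then $\partial D$ is a meridian of $U_i$ and $|D\cap K|\geq w_i$.
\end{lemma}

\begin{proof}
First, $T-K$ is incompressible in $S^3-K$. A compressing disk in $U_j$ would either be a meridian disk or cut off a ball containing $K_j$. In both cases some meridian disk of $U_j$ would miss $K_j$. By the loop theorem, $T-K$ is $\pi_1$-injective.

Let $\gamma$ be a curve of intersection of $T$ with the interior of $D$ that is outermost in $D$. It bounds disks $E\subset D$ and $E'\subset T$. The numbers $|E\cap K|$ and $|E'\cap K|$ have the same parity. If $|E'\cap K|=2$, then $E$ meets $K$ by $\pi_1$-injectivity. So $|E\cap K|\geq|E'\cap K|$ in all cases.

Replace each such $E$ by a copy of $E'$ pushed into $U_i$, pushing inner disks deeper than those that contain them. The result is a meridian disk of $U_i$ that meets $K$ no more often than $D$ does.
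\end{proof}

\begin{thm}\label{thm:torus}
Let $\Sigma_1$ and $\Sigma_2$ be bridge spheres for $K$ that are transverse to $T$ and miss $K\cap T$. Suppose that $\Sigma_i\cap T$ contains a meridian of $U_i$ for $i=1,2$. Then every common perturbation of $\Sigma_1$ and $\Sigma_2$ has at least $w_1+w_2$ bridges.
\end{thm}

\begin{proof}
Make the perturbations away from $T$, and carry a sweep-out along an isotopy between the two perturbed spheres. This gives functions $\psi_r\colon S^3\to[-1,1]$, $r\in[0,1]$, whose extreme level sets are spines and whose other level sets are bridge spheres, all with the same number of punctures. We may assume that the spines always meet $T$ in finite sets, and that outside thin neighborhoods of the spines the restrictions $\psi_r|_T$ form a generic one-parameter family. So a level there contains at most two critical points of $\psi_r|_T$. When it contains two, they are nondegenerate and the level misses $K\cap T$.

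Let $R_i$ be the set of $r$ for which some regular level set of $\psi_r|_T$ contains a meridian of $U_i$. These sets are open, with $0\in R_1$ and $1\in R_2$. They are disjoint, since meridians of $U_1$ and $U_2$ must intersect. So some $r$ lies in neither, and we fix it.

Every regular level curve of $\psi_r|_T$ is trivial. Otherwise a nontrivial curve that is innermost on its level sphere would be a meridian, by Lemma \ref{lem:meridian}. Each regular level set therefore has exactly one complementary region of genus one in $T$. This region lies above the level for values near $-1$ and below it for values near $1$. Let $s$ be a critical value at which it changes sides.

For small $\epsilon$, some component $Z$ of $T\cap\psi_r^{-1}[s-\epsilon,s+\epsilon]$ then has genus one. It is a regular neighborhood of a component $\Gamma$ of $T\cap F$, where $F=\psi_r^{-1}(s)$. A single critical point would give a planar neighborhood, so $\Gamma$ is a connected graph with two saddle vertices and four edges. Thus $\chi(Z)=-2$, and $Z$ has two boundary curves, one below $F$ and one above. Its complement in $T$ is two disks, so the other components of $T\cap F$ are trivial circles.

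The graph $\Gamma$ has four smoothings, which form two opposite pairs. One pair gives the two boundary curves of $Z$, so each of its members is a single circle. A member of the other pair is obtained from the lower boundary curve by one of the two saddle moves. It consists of two circles, which the second saddle move joins together again. These circles are non-separating in $Z$, and so are nontrivial in $T$.

Now view $\Gamma$ in the sphere $F$, where it has four complementary disks. Label each disk $1$ or $2$ according to whether it lies in $U_1$ or $U_2$ near its boundary. The labels alternate around each vertex. So the boundaries of the disks labelled $1$ form a smoothing of $\Gamma$, and the boundaries of those labelled $2$ form the opposite smoothing. Together these smoothings have four circles, so they are the second pair. Hence there are two disks of each label, and all four have nontrivial boundary.

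Moving $T$ slightly into $U_i$ makes the boundaries of the two disks labelled $i$ embedded. Lemma \ref{lem:meridian} then shows that each of them meets $K$ at least $w_i$ times. The four disks have disjoint interiors, so $|F\cap K|\geq 2w_1+2w_2$.
\end{proof}

We now construct a knot to which this applies, for given $w_1,w_2\geq1$. Take coordinates $(x,y,z)\in(\mathbb{R}/\mathbb{Z})^2\times[-3,3]$ near $T=\{z=0\}$, with $z\geq 0$ in $U_1$. Choose them so that the circles of constant $x$ in $T$ are meridians of $U_1$, and those of constant $y$ are meridians of $U_2$. For a small $\epsilon>0$ put
\begin{align*}
P_1&=(2\epsilon,-\epsilon,1), & Q_1&=(-2\epsilon,\epsilon,1),\\
P_2&=(-\epsilon,2\epsilon,-1), & Q_2&=(\epsilon,-2\epsilon,-1).
\end{align*}
Let $J$ be a smooth closed curve along which both $x$ and $y$ have positive derivative, made of the following four arcs.
\begin{itemize}
\item A long arc from $P_1$ to $Q_1$, on which $x$ increases by $w_1-4\epsilon$ and $y$ by $2\epsilon$. It lies in $z\geq1$, and at $z=2$ except near its ends.
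\item A short arc from $Q_1$ to $P_2$, on which $x$ and $y$ increase by $\epsilon$. It crosses $T$ once.
\item A long arc from $P_2$ to $Q_2$, on which $x$ increases by $2\epsilon$ and $y$ by $w_2-4\epsilon$. It lies in $z\leq-1$, and at $z=-2$ except near its ends.
\item A short arc from $Q_2$ to $P_1$, on which $x$ and $y$ increase by $\epsilon$. It crosses $T$ once.
\end{itemize}
Arrange that $J$ has direction $(1,1,0)$ at the four points. Let $C_i$ be a thin ellipse at constant $z$, centered at $x=y=0$, that is tangent to $J$ at $P_i$ and $Q_i$ and is otherwise disjoint from $J$. Replace each of the four tangencies by a thin two-strand braid with three half-twists and axis in the direction $(1,1,0)$, keeping $x$ and $y$ monotone on both strands. Call the result $K$.

Let $N_i\subset U_i$ be a ball neighborhood of the flat disk bounded by $C_i$, containing its two twist regions. The tangle $K\cap N_i$ consists of two columns of three half-twists placed side by side, that is, it is the Montesinos tangle $\frac13+\frac13$. It has two arcs, each unknotted by itself. One joins the short arc at $P_i$ to the long arc at $Q_i$, and the other joins the long arc at $P_i$ to the short arc at $Q_i$. So $K_i=K\cap U_i$ is a single arc, and $K$ is a knot meeting $T$ twice.

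No properly embedded disk in $N_i$ separates the two arcs. Indeed, the double branched cover of the tangle is Seifert fibered over a disk with two exceptional fibers, so it has incompressible boundary; compare \cite{Li}.

\begin{lemma}\label{lem:wrap}
The wrapping number of $K_i$ is at least $w_i$.
\end{lemma}

\begin{proof}
By symmetry we may take $i=1$. Write $w=w_1$. In the universal cover $D^2\times\mathbb{R}$ of $U_1$, let $N^j$ be the lift of $N_1$ at $x=j$. Let $k_j$ be the lift of $K_1$ whose long arc runs from $N^j$ to $N^{j+w}$. The two arcs in $N^j$ belong to $k_{j-w}$ and $k_j$.

Erase all lifts except these two. Each of $N^{j-w}$ and $N^{j+w}$ now contains a single unknotted arc, which we straighten. Four strands then leave $N^j$. Two run directly to the boundary, and the other two run in opposite directions along the cylinder before going to the boundary. Their projections to the boundary are disjoint embedded arcs, so they can be shortened by sliding their endpoints. Hence, in a long compact part of the cylinder, $k_{j-w}\cup k_j$ is a tangle homeomorphic to $K\cap N_1$. In particular no properly embedded disk separates $k_{j-w}$ from $k_j$.

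A meridian disk of $U_1$ lifts to a disk that separates the two ends of the cylinder. Fix a residue class modulo $w$. For $j$ in this class, $k_j$ lies on one side of the disk when $j$ is very negative and on the other when $j$ is very positive. If the disk missed all these arcs, it would separate two consecutive ones. So it meets an arc from each of the $w$ residue classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Construct $K$ with $w_1=p-2$ and $w_2=q-2$. The coordinate $x$ extends to a fibration by open disks of the complement of the core of $U_2$. Let $\Sigma_1$ be the sphere formed by this core and the fibers $x=0$ and $x=1/2$. It meets $T$ in two meridians of $U_1$.

The curve $J$ meets each fiber $w_1$ times, each ellipse meets the fiber $x=0$ twice, and the twist regions miss $\Sigma_1$. So $|\Sigma_1\cap K|=2w_1+4=2p$.

The only critical points of $x$ on $K$ are the extreme points of the two ellipses. The two maxima lie in the ball $0\leq x\leq 1/2$, and the two minima lie in the ball $-1/2\leq x\leq 0$. A tangle in $D^2\times I$ whose critical points are all maxima, or all minima, is trivial. So $\Sigma_1$ is a bridge sphere with $p$ bridges.

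Using $y$ in place of $x$ gives a bridge sphere $\Sigma_2$ with $q$ bridges that meets $T$ in meridians of $U_2$. By Lemma \ref{lem:wrap} and Theorem \ref{thm:torus}, every common perturbation of $\Sigma_1$ and $\Sigma_2$ has at least $w_1+w_2=p+q-4$ bridges.
\end{proof}

\end{document}
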